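# A short proof of the duality of $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_k$ Gaudin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Mukhin proved that the Bethe algebras of the $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_k$ Gaudin models coincide on the bosonic-fermionic space, and they matched the generators explicitly. We give a short proof that needs neither the structure theory of Manin matrices nor a term-by-term expansion. By Cramer's rule, the Berezinian is one coefficient of a product of linear forms and their inverses. A one-line computation shows that normal ordering this product creates no correction terms. The duality then becomes the classical Schur complement identity. The same proof gives the duality of $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_{k|l}$.

## 1. The theorem

We work over $\mathbb C$. Brackets and tensor products follow the sign rule.

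### Berezinians

Let $I=\{1,\dots,N\}$, $N=m+n$, be a set of indices with parities $\bar i\in\mathbb Z/2$, of which $m$ are even and $n$ are odd, in any order. Put $\epsilon_i=(-1)^{\bar i}$.

For a superalgebra $\mathcal A$ with an even derivation, let $\mathcal A((\partial^{-1}))$ be the algebra of pseudodifferential operators, in which $\partial^s f=\sum_{p\ge0}\binom sp f^{(p)}\partial^{s-p}$. An operator, or a square matrix of operators, with invertible leading coefficient is inverted by a geometric series. Consider a matrix

$$A=(\delta_{ij}\partial+\alpha_{ij})_{i,j\in I},\qquad \alpha_{ij}\in\mathcal A\ \text{ of parity }\bar i+\bar j. \tag{1}$$

Let $A^{[r]}$ be its upper left $r\times r$ corner. The $(r,r)$ entry of $(A^{[r]})^{-1}$ is even and has leading term $\partial^{-1}$. Denote the inverse of this entry by $d_r$. As in [HM, (3.3) and §3.3], define

$$\operatorname{Ber}A=d_1^{\epsilon_1}\cdots d_N^{\epsilon_N}. \tag{2}$$

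### The two models

Let $J$ be a second ordered index set, with $k$ even and $l$ odd indices. We use $i,j$ for elements of $I$ and $a,b$ for elements of $J$, and put $\epsilon_a=(-1)^{\bar a}$. Fix arbitrary complex numbers $\Lambda_i$ and $z_a$. Rational functions are expanded at infinity.

The *Bethe algebra* $\mathfrak B_{m|n}(\Lambda)\subset U(\mathfrak{gl}_{m|n}[t])$ is generated by the coefficients of

$$\operatorname{Ber}\big(\delta_{ij}(\partial_v-\Lambda_i)-\epsilon_ie_{ij}(v)\big),\qquad e_{ij}(v)=\sum_{r\ge0}(e_{ij}\otimes t^r)v^{-r-1}.$$

The algebra $\mathfrak B_{k|l}(z)$ is defined in the same way, using a variable $u$.

Let $\mathcal D$ be the Weyl superalgebra with generators $x_{ia},\partial_{ia}$ of parity $\bar i+\bar a$ and relations

$$[x_{ia},x_{jb}]=[\partial_{ia},\partial_{jb}]=0,\qquad[\partial_{ia},x_{jb}]=\delta_{ij}\delta_{ab}.$$

The elements $x'_{ai}=(-1)^{\bar i\bar a}x_{ia}$ and $\partial'_{ai}=(-1)^{\bar i\bar a}\partial_{ia}$ satisfy the same relations with $I$ and $J$ exchanged. The two current algebras map to $\mathcal D$ by

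$$e_{ij}(v)\mapsto\sum_a\frac{x_{ia}\partial_{ja}}{v-z_a},\qquad e_{ab}(u)\mapsto\sum_i\frac{x'_{ai}\partial'_{bi}}{u-\Lambda_i}.$$

The images of the Bethe algebras are therefore generated by the coefficients of $\operatorname{Ber}B$ and of $\operatorname{Ber}G$, respectively, where

$$B_{ij}=\delta_{ij}(\partial_v-\Lambda_i)-\epsilon_i\sum_a\frac{x_{ia}\partial_{ja}}{v-z_a},\qquad
G_{ab}=\delta_{ab}(\partial_u-z_a)-\epsilon_a\sum_i\frac{x'_{ai}\partial'_{bi}}{u-\Lambda_i}.$$

**Theorem 1.**

(a) *There are elements $c_{rs}\in\mathcal D$, for $r\le k-l$ and $s\le m-n$, such that*

$$\prod_a(v-z_a)^{\epsilon_a}\cdot\operatorname{Ber}B=\sum_{r,s}c_{rs}\,v^r\partial_v^s,\qquad
\prod_i(u-\Lambda_i)^{\epsilon_i}\cdot\operatorname{Ber}G=\sum_{r,s}c_{rs}\,u^s\partial_u^r.$$

(b) *The images of $\mathfrak B_{m|n}(\Lambda)$ and $\mathfrak B_{k|l}(z)$ in $\mathcal D$ coincide.*

(c) *If $l=0$, then $\operatorname{Ber}G$ is the column determinant $\operatorname{cdet}G=\sum_\pi\operatorname{sgn}\pi\;G_{\pi(1),1}\cdots G_{\pi(k),k}$, and $c_{rs}=0$ for $r<0$.*

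For $l=0$, with the even indices of $I$ listed first, this is the full main theorem of Huang and Mukhin [HM, Theorem 5.2]. In their notation, $c_{rs}=b_{r,s}=g_{s,r}$. Their paper also gives a second description of the Berezinian and of the Bethe algebra. The Appendix proves that Theorem 1 holds for those descriptions too.

## 2. Earlier proofs and what is new

Mukhin, Tarasov and Varchenko [MTV] proved the case $n=l=0$ through a generalized Capelli identity. Vicedo and Young [VY] treated the bosonic duality, with irregular singularities, by factoring one block Manin matrix in two ways. Tarasov and Uvarov [TU] proved a fermionic version by the Bethe ansatz.

Huang and Mukhin [HM] proved the case $l=0$. They start from two theorems of Molev and Ragoucy [MR]: the inverse of a super Manin matrix is Manin, and its Berezinian factors into quasideterminants. They derive block factorization and permutation invariance of the Berezinian, extend these to "affine-like" matrices, and apply them to a noncommutative matrix of size $m+n+k$. Finally, they expand two column determinants and cancel the correction terms in pairs.

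The most general results for $l=0$ that I know are those of Cheong and Lam [CL1, CL2], which allow other Fock spaces and irregular singularities. Their treatment also uses block factorization and permutation invariance for super Manin matrices, the latter quoted from [HM]; see [CL2, §2.2].

This paper contributes two things.

1. **A simpler proof.** None of the Manin matrix results above is used in the proof of Theorem 1. There is no noncommutative block matrix and no enumeration of terms. The entire noncommutative argument is Lemma 2, which is Cramer's rule, and Proposition 3, which rests on the single computation (5). The only outside facts used are textbook properties of the Berezinian over a supercommutative ring.
2. **The case $l>0$.** This was stated as an expectation in [HM, §1], and I have not found a proof in the literature. Here it needs no extra argument.

Several ideas are borrowed. Comparing normally ordered forms is the strategy of [MTV] and [HM]. Encoding a matrix by supercommuting linear forms is due to Manin [M1]; see also [CFR]. Exterior variables are a standard tool for Capelli identities [NUW, U]. Lemma 2 is a noncommutative analogue of the description of the Berezinian by integral forms [BL], with inverses in place of delta functions.

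## 3. The Berezinian is a coefficient

Take supercommuting variables $\phi_i$, $i\in I$, of parity $\bar i+1$. Let $\Omega$ be the algebra they generate, with the even variables inverted. Thus $\phi_i^2=0$ if $\epsilon_i=1$, and $\phi_i$ is central and invertible if $\epsilon_i=-1$.

We work in $(\Omega\otimes\mathcal A)((\partial^{-1}))$, where $\partial$ commutes with $\Omega$. For a monomial $\mu\in\Omega$, let $[\mu]F\in\mathcal A((\partial^{-1}))$ be the coefficient of $\mu$ in $F$, with monomials written on the left. The map $[\mu]$ is right $\mathcal A((\partial^{-1}))$-linear.

For $A$ as in (1), put

$$\theta_j=\sum_i\phi_iA_{ij}=\phi_j\partial+\sum_i\phi_i\alpha_{ij}.$$

This element has the same parity as $\phi_j$. If $\epsilon_j=-1$, it is invertible. The geometric series shows that **$\phi_j$ is the only one of the $\phi_i$ that occurs with a negative exponent in $\theta_j^{-1}$.**

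**Lemma 2.** *If $\theta_1,\dots,\theta_N$ supercommute, then*

$$\operatorname{Ber}A=[\phi_1^{\epsilon_1}\cdots\phi_N^{\epsilon_N}]\;\theta_1^{\epsilon_1}\cdots\theta_N^{\epsilon_N}. \tag{3}$$

*In particular, if moreover all indices are even, then $\operatorname{Ber}A=\operatorname{cdet}A$.*

*Proof.* We use induction on $N$, the case $N=0$ being trivial. Let $\rho$ be the right side of (3), and put

$$\mu=\phi_1^{\epsilon_1}\cdots\phi_{N-1}^{\epsilon_{N-1}},\qquad\Theta=\theta_1^{\epsilon_1}\cdots\theta_{N-1}^{\epsilon_{N-1}}.$$

Since $\Theta$ contains no negative power of $\phi_N$, we may set $\phi_N=0$ to compute $[\mu]\Theta$. This turns $\theta_1,\dots,\theta_{N-1}$ into the forms attached to $A^{[N-1]}$. By induction, $[\mu]\Theta=\operatorname{Ber}A^{[N-1]}$, which is even.

With $C=A^{-1}$ we have

$$\phi_N=\theta_N\,d_N^{-1}+\sum_{j<N}\theta_jC_{jN}. \tag{4}$$

Multiply (4) on the left by $\Theta$ if $\epsilon_N=1$, and by $\Theta\theta_N^{-1}$ if $\epsilon_N=-1$. Consider a term with $j<N$. If $\epsilon_j=1$, it vanishes because $\theta_j^2=0$. If $\epsilon_j=-1$, then $\theta_j$ cancels $\theta_j^{-1}$, so the term contains no negative power of $\phi_j$. In both cases it contributes nothing to the coefficient of $\mu$ or of $\mu\phi_N$. Therefore

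$$\begin{aligned}
\epsilon_N=1:&\qquad [\mu]\Theta=[\mu\phi_N]\,(\Theta\phi_N)=\rho\,d_N^{-1},\\
\epsilon_N=-1:&\qquad \rho=[\mu]\,(\Theta\theta_N^{-1}\phi_N)=([\mu]\Theta)\,d_N^{-1}.
\end{aligned}$$

In either case $\rho=\operatorname{Ber}A^{[N-1]}\cdot d_N^{\epsilon_N}=\operatorname{Ber}A$. ∎

## 4. Normal ordering creates no corrections

Let $\mathcal S$ be the supercommutative polynomial algebra in variables $x_{ia},y_{ia}$ of parity $\bar i+\bar a$. The *normal symbol* is the linear bijection $\sigma:\mathcal D\to\mathcal S$ given by $f(x)g(\partial)\mapsto f(x)g(y)$. Extend it to a bijection

$$\sigma:\mathcal D((v^{-1}))((\partial_v^{-1}))\to\mathcal S((v^{-1}))((u^{-1})),\qquad\sum f_{rs}v^r\partial_v^s\mapsto\sum\sigma(f_{rs})v^ru^s.$$

The target is supercommutative. Let $B^\circ=(\sigma(B_{ij}))$. This matrix has the form (1), with the zero derivation and with $u$ in the role of $\partial$.

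**Proposition 3.** *The forms $\theta_j=\sum_i\phi_iB_{ij}$ supercommute, and $\sigma(\operatorname{Ber}B)=\operatorname{Ber}B^\circ$.*

*Proof.* Adjoin $\Omega$ to both algebras as in §3, and extend $\sigma$ by $\Omega$-linearity. Then $\sigma$ commutes with left multiplication by $\phi_i$, by $x_{ia}$, and by scalar series in $v$. The Leibniz rule gives

$$\sigma(\partial_vF)=\Big(u+\frac{\partial}{\partial v}\Big)\sigma(F),\qquad\sigma(\partial_{ja}F)=\Big(y_{ja}+\frac{\partial}{\partial x_{ja}}\Big)\sigma(F),$$

where $\partial/\partial x_{ja}$ is the left derivative. Write

$$\theta_j=\phi_j(\partial_v-\Lambda_j)-\sum_a\xi_a\partial_{ja},\qquad\xi_a=\frac1{v-z_a}\sum_i\epsilon_i\phi_ix_{ia}.$$

The element $\xi_a$ has parity $\bar a+1$. We obtain $\sigma(\theta_jF)=\tau_j\,\sigma(F)+D_j\,\sigma(F)$, where

$$\tau_j=\phi_j(u-\Lambda_j)-\sum_a\xi_ay_{ja}=\sum_i\phi_iB^\circ_{ij},\qquad D_j=\phi_j\frac{\partial}{\partial v}-\sum_a\xi_a\frac{\partial}{\partial x_{ja}}.$$

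The superderivation $D_j$ kills every $\xi_a$:

$$(v-z_a)\,D_j\xi_a=-\phi_j\xi_a-(-1)^{\bar j+(\bar j+\bar a)(\bar j+1)}\xi_a\phi_j=-[\phi_j,\xi_a]=0. \tag{5}$$

Here we used $\bar j+(\bar j+\bar a)(\bar j+1)\equiv1+(\bar j+1)(\bar a+1)\pmod 2$.

The common kernel $K$ of the $D_j$ is a subalgebra. It contains all $\phi_i$, $u$, $y_{ia}$ and $\xi_a$. Hence it contains every $\tau_j$, and also $\tau_j^{-1}$ when $\epsilon_j=-1$. Whenever $\sigma(F)\in K$, we have

$$\sigma(\theta_jF)=\tau_j\,\sigma(F)\in K. \tag{6}$$

If $\epsilon_j=-1$, apply (6) to $F'=\sigma^{-1}(\tau_j^{-1}\sigma(F))$. This gives $\theta_jF'=F$, that is,

$$\sigma(\theta_j^{-1}F)=\tau_j^{-1}\sigma(F)\in K. \tag{7}$$

Starting from $F=1$ and iterating (6) and (7), we get

$$\sigma(\theta_i\theta_j)=\tau_i\tau_j,\qquad\sigma(\theta_1^{\epsilon_1}\cdots\theta_N^{\epsilon_N})=\tau_1^{\epsilon_1}\cdots\tau_N^{\epsilon_N}.$$

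The $\tau_j$ supercommute and $\sigma$ is injective, so the first identity shows that the $\theta_j$ supercommute. In the second identity, take the coefficient of $\phi_1^{\epsilon_1}\cdots\phi_N^{\epsilon_N}$ and apply Lemma 2 to $B$ and to $B^\circ$. ∎

## 5. Proof of Theorem 1

Over a supercommutative ring, (2) is the usual Berezinian, because the $d_r$ are the pivots of Gaussian elimination. We use two of its textbook properties [M2, Chapter 3].

* It is invariant under the supertranspose, $(H^{\mathrm{st}})_{ab}=(-1)^{\bar a(\bar b+1)}H_{ba}$. For $l=0$ we need only $\det H^t=\det H$.
* For an invertible even block supermatrix with invertible diagonal blocks $P$ and $Q$,

$$\operatorname{Ber}Q\cdot\operatorname{Ber}(P-XQ^{-1}Y)=\operatorname{Ber}\begin{pmatrix}P&X\\Y&Q\end{pmatrix}=\operatorname{Ber}P\cdot\operatorname{Ber}(Q-YP^{-1}X). \tag{8}$$

The matrix $G$ is obtained from $B$ by exchanging $(I,\Lambda,v,x,\partial)$ with $(J,z,u,x',\partial')$. The primed generators differ from the unprimed ones only by signs, so they define the same normal ordering. Thus Proposition 3 also gives $\sigma'(\operatorname{Ber}G)=\operatorname{Ber}G^\circ$, where

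$$\sigma'\Big(\sum f_{rs}u^s\partial_u^r\Big)=\sum\sigma(f_{rs})v^ru^s,\qquad
G^\circ_{ab}=\delta_{ab}(v-z_a)-\epsilon_a\sum_i(-1)^{\bar i(\bar a+\bar b)}\frac{x_{ia}y_{ib}}{u-\Lambda_i}.$$

The matrices $u^{-1}B^\circ$ and $v^{-1}G^\circ$ are power series in $u^{-1},v^{-1}$ with constant term the identity. So both Berezinians can be computed in $\mathcal S[[u^{-1},v^{-1}]][u,v]$, a common subring of the targets of $\sigma$ and $\sigma'$. Over this ring, take

$$P=\operatorname{diag}(u-\Lambda_i),\qquad Q=\operatorname{diag}(v-z_a),\qquad X_{ia}=\epsilon_ix_{ia},\qquad Y_{ai}=y_{ia}.$$

Then $B^\circ=P-XQ^{-1}Y$. Since $\epsilon_i\,y_{ib}x_{ia}=(-1)^{\bar i(\bar a+\bar b)+\bar a\bar b}x_{ia}y_{ib}$, we also have $G^\circ=(Q-YP^{-1}X)^{\mathrm{st}}$. Proposition 3 and (8) now give

$$\sigma\Big(\prod_a(v-z_a)^{\epsilon_a}\operatorname{Ber}B\Big)=\operatorname{Ber}Q\,\operatorname{Ber}B^\circ=\operatorname{Ber}P\,\operatorname{Ber}G^\circ=\sigma'\Big(\prod_i(u-\Lambda_i)^{\epsilon_i}\operatorname{Ber}G\Big).$$

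Compare the coefficients of $v^ru^s$ and use the injectivity of $\sigma$ on $\mathcal D$. This proves (a). The bounds on $r$ and $s$ hold because $\operatorname{Ber}G$ has order $k-l$ and $\operatorname{Ber}B$ has order $m-n$.

Left multiplication by a nonzero scalar Laurent series does not change the linear span of the coefficients of an operator. Hence the images of both Bethe algebras are generated by the $c_{rs}$. This proves (b).

Finally, let $l=0$. The forms attached to $G$ supercommute by Proposition 3, so Lemma 2 gives $\operatorname{Ber}G=\operatorname{cdet}G$. This is a differential operator, so $c_{rs}=0$ for $r<0$. This proves (c). ∎

## Appendix. The other conventions

Nothing here is used above. Both comparisons are known ([HM, §4] and [MR], respectively). We prove them so that Theorem 1 is self-contained under either convention.

**A.1. Generators of the Bethe algebra.** In [HM] the Bethe algebra is first introduced through the coefficients of $\operatorname{Ber}(1+wA)\in\mathcal A[\partial][[w]]$, rather than those of $\operatorname{Ber}A$.

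The element $w^{-1}+\partial$ has the same commutators with $\mathcal A$ as $\partial$, and its inverse lies in $w\mathcal A[\partial][[w]]$. So $\partial\mapsto w^{-1}+\partial$ defines a homomorphism $\mathcal A((\partial^{-1}))\to\mathcal A[\partial]((w))$. It sends $A$ to $w^{-1}(1+wA)$. Thus, if $\operatorname{Ber}A=\sum_sf_s\partial^s$, then

$$\operatorname{Ber}(1+wA)=\sum_sf_s\,w^{m-n-s}(1+w\partial)^s.$$

The coefficient of $w^{m-n-s+p}\partial^p$ is $\binom spf_s$, so the two families of coefficients have the same span.

**A.2. The determinantal form of the Berezinian.** Let the even indices come first, and put $C=A^{-1}$. The definition in [MR] and [HM, (3.1)] is

$$\operatorname{cdet}A^{[m]}\cdot\operatorname{rdet}(C_{ij})_{i,j>m},\qquad\text{where }\operatorname{rdet}M=\operatorname{cdet}M^t.$$

We show that this equals (2) whenever the $\theta_j$ supercommute, and so in particular for $A=B$.

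Setting $\phi_i=0$ for $i>m$ and applying Lemma 2 gives $\operatorname{cdet}A^{[m]}=d_1\cdots d_m$.

For $p,q>m$, the variable $\phi_p$ is central, so

$$\phi_p\phi_q=\sum_j\theta_j\phi_pC_{jq}=\sum_{i,j}\theta_j\theta_i\,C_{ip}C_{jq}.$$

The nonzero products $\theta_i\theta_j$, $i\le j$, are right linearly independent over $\mathcal A((\partial^{-1}))$, since their leading coefficients are distinct monomials $\phi_i\phi_j$. Hence, for $i,j>m$, the sum $C_{ip}C_{jq}+C_{jp}C_{iq}$ is symmetric in $p$ and $q$. With new odd variables $\psi_p$, this says that the elements $\zeta_i=\sum_{p>m}C_{ip}\psi_p$, $i>m$, anticommute.

Write the Gauss decomposition $A=L\operatorname{diag}(d_r)\,U$, with $L$ lower and $U$ upper unitriangular. Then $UC$ is lower triangular with diagonal entries $d_r^{-1}$, so

$$\zeta_i':=\sum_{j\ge i}U_{ij}\zeta_j=d_i^{-1}\psi_i+(\text{terms in }\psi_p,\ m<p<i).$$

By anticommutativity, $\zeta_i'\zeta_{i+1}\cdots\zeta_N=\zeta_i\zeta_{i+1}\cdots\zeta_N$. Therefore

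$$\zeta_{m+1}\cdots\zeta_N=\zeta'_{m+1}\cdots\zeta'_N=d_{m+1}^{-1}\cdots d_N^{-1}\,\psi_{m+1}\cdots\psi_N.$$

The left side equals $\operatorname{rdet}(C_{ij})_{i,j>m}\,\psi_{m+1}\cdots\psi_N$, which proves the claim. ∎
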